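\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}

\title[Capillary hypersurfaces in a wedge]{Stable or embedded capillary hypersurfaces\\ in a wedge are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact stable immersed capillary hypersurface in a wedge of $\R^{n+1}$, $n\ge2$, is part of a sphere. There is no restriction on the opening angle, the two contact angles, the topology, or the shape of the boundary. This extends Souam's theorems for a half-space and for wedges with contact angles near $\pi/2$, and answers a question of Jia, Wang, Xia and Zhang. We also prove, without assuming stability and for all contact angles, that a compact embedded capillary hypersurface is spherical if it lies in a domain bounded by at most $n$ hyperplanes with independent normals and avoids the edges. For wedges this answers a question of Choe and Koiso.
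\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $n\ge2$ and let $\bn_1,\dots,\bn_k$ be linearly independent unit vectors in $\R^{n+1}$. Put
\[
P_i=\bn_i^\perp,\qquad E=P_1\cap\dots\cap P_k,\qquad
\cW=\{x:\ip{x}{\bn_i}\le0\text{ for all }i\}.
\]
The sets $P_i\cap P_j$, $i\ne j$, are the \emph{edges}. For $k=2$ we call $\cW$ a \emph{wedge}.

Let $x:\Sigma\to\R^{n+1}$ be a smooth immersion of a compact connected $n$-manifold with nonempty boundary. Let $N$ be a global unit normal, $A=dN$ the shape operator, $H=\frac1n\operatorname{tr}A$, and $\nu$ the outward unit conormal. We call $x$ \emph{capillary}, with angles $\theta_i\in(0,\pi)$, if $H$ is constant and $\partial\Sigma=\Gamma_1\cup\dots\cup\Gamma_k$, where
\begin{equation}\label{cap}
x(\Gamma_i)\subset P_i,\qquad \bn_i=\sin\theta_i\,\nu-\cos\theta_i\,N\quad\text{on }\Gamma_i .
\end{equation}
Condition \eqref{cap} holds for a hypersurface in $\cW$ that meets each $P_i$ at the constant angle $\theta_i$. We do not require $x(\Sigma)\subset\cW$ unless we say so.

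The $\Gamma_i$ are pairwise disjoint unions of components of $\partial\Sigma$, and some may be empty. In Theorem~\ref{A} we also allow $\Sigma$ to be a manifold with corners, whose faces $\Gamma_1,\Gamma_2$ meet along the corner set, with $x$ smooth up to the corners. This is the case of a drop sitting on the edge.

Let $Q$ be the \emph{negative} of the index form:
\[
Q(f,g)=\int_\Sigma\bigl(|A|^2fg-\ip{\nabla f}{\nabla g}\bigr)
+\sum_i\cot\theta_i\int_{\Gamma_i}\ip{A\nu}{\nu}fg .
\]
As usual \cite{AS,So}, $x$ is \emph{stable} if $Q(f,f)\le0$ for every $f\in C^\infty(\Sigma)$ with $\int_\Sigma f=0$. Finally, define $c\in E^\perp$ by
\[
\ip{c}{\bn_i}=\cos\theta_i\qquad(1\le i\le k).
\]

\subsection{Previous results}
\emph{Stable immersions.} Souam \cite{So} proved that stable capillary immersions in a half-space are spherical caps; Guo and Xia \cite{GX} gave an anisotropic version. For $k\ge2$ and hypersurfaces avoiding the edges, stability was known to imply sphericity under either of two hypotheses.
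\begin{enumerate}
\item All $\theta_i\ge\pi/2$, and the boundary is embedded ($n=2$) or convex ($n\ge3$). This is due to Choe and Koiso \cite{CK} for $k=2$ and to Li and Xiong \cite{LX} in general.
\item All $\theta_i$ are close to $\pi/2$. This is due to Souam \cite{So}, whose proof works when $|c|<1$.
\end{enumerate}
In a wedge of opening angle $\alpha$, the condition $|c|\le1$ means
$|\pi-\theta_1-\theta_2|\le\alpha\le\pi-|\theta_1-\theta_2|$; see \cite{JWXZ}. A spherical bridge that joins the two walls and avoids the edge has $\theta_1+\theta_2>\pi+\alpha$ \cite{Mc}. So (2) covers none of the angles for which such bridges exist. Jia, Wang, Xia and Zhang \cite[Remark 1.10(v)]{JWXZ} asked whether an immersed stable capillary hypersurface in a wedge is part of a sphere ``without any further conditions''.

\emph{Embeddings.} Wente \cite{W1} treated the half-space. In a wedge of $\R^3$, McCuan \cite{Mc} and Park \cite{Pa} showed that embedded capillary annuli avoiding the edge are spherical. McCuan also excluded embedded bridges with $\theta_1,\theta_2\le\pi/2$. Jia, Wang, Xia and Zhang \cite{JWXZ} settled the range $|c|\le1$ in all dimensions, by a Heintze--Karcher inequality. For $k=2$ this includes the hypersurfaces that meet the edge. The anisotropic extension in \cite{MMY} has the analogous restriction. Choe and Koiso \cite[Introduction]{CK} posed the problem of excluding embedded capillary surfaces of positive genus in a wedge.

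\subsection{New results}

\begin{mainthm}\label{A}
Let $n\ge2$, $k=2$, and let $\theta_1,\theta_2\in(0,\pi)$ be arbitrary. The image of every stable capillary immersion is part of a round sphere.
\end{mainthm}

This answers the question in \cite{JWXZ}. The special case $\Gamma_2=\emptyset$ is Souam's half-space theorem. Stability cannot be dropped, by Wente's immersed annuli \cite{W2}. For embeddings it can be dropped, and more walls are allowed.

\begin{mainthm}\label{B}
Let $n\ge2$, $1\le k\le n$, and let $\theta_1,\dots,\theta_k\in(0,\pi)$ be arbitrary. Let $\Sigma\subset\cW$ be an embedded capillary hypersurface that avoids the edges, with $\Sigma\cap\partial\cW=\partial\Sigma$. Then $\Sigma$ is part of a round sphere.
\end{mainthm}

This solves the problem in \cite{CK}. Together with \cite[Theorem 1.7]{JWXZ}, which treats hypersurfaces meeting the edge, it gives Alexandrov's theorem in a wedge for all contact angles. In both theorems the new range is $|c|>1$. We do not settle the case of stable, non-embedded hypersurfaces with $k\ge3$, nor the embedded case with $k=n+1$.

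\subsection{Method}
Put $\tau=|A|^2-nH^2\ge0$. The test function $\varphi$ of \cite{AS,LX,So}, which goes back to Barbosa and do Carmo \cite{BdC}, satisfies $Q(\varphi,\varphi)=\int\tau(1+\ip Nc)$. This has no evident sign when $|c|>1$.

We introduce further test functions. For $H=1$ they are components of $x-c-N$, corrected by Killing fields that are \emph{not} tangent to the walls. The correction cancels the boundary curvature terms, but it leaves a term of unknown sign that measures the torque on the walls. In a wedge, two of these test functions have opposite torque terms. A nonnegative combination of their second variations with that of $\varphi$ is a sum of squares; see \eqref{final}.

Theorem~\ref{B} follows from moving planes and the identity $\int\tau\ip xe\ip Ne=0$, valid for $e\in E$.

The use of the components of $x-N$ was suggested by the quasi-center field of Milman and Neeman \cite{MN}. The function $\Psi$ in Lemma~\ref{edge} is built from a conformal Killing field, in the spirit of Wang and Xia \cite{WX}.

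\section{Two integral identities}\label{sec2}

In this section $H$ is arbitrary and corners are allowed. We write $Y_v=\ip Yv$ for a vector-valued function $Y$ and a constant vector $v$, and $Y^T$ for the part of $Y$ tangent to $\Sigma$. Put $u=\ip xN$ and $L=\Delta+|A|^2$. We use the standard formulas
\[
\Delta x=-nHN,\qquad LN=0,\qquad Lu=nH,\qquad \nabla N_v=Av^T,\qquad \nabla u=Ax^T .
\]
Also $L\ip ZN=0$ for every Killing field $Z$ of $\R^{n+1}$.

Write $C_i=\cos\theta_i$ and $S_i=\sin\theta_i>0$. We often drop the index when working on one wall. The vector $\eta=C\nu+SN$ is a unit normal of $\Gamma$ in $P$, and
\begin{equation}\label{frame}
N=S\eta-C\bn,\qquad \nu=C\eta+S\bn .
\end{equation}
Differentiating the first equation along $\Gamma$ shows that $A$ preserves $T\Gamma$, and hence that
\begin{equation}\label{kappa}
A\nu=\kappa\nu,\qquad \kappa=nH-Sh,\qquad\text{where } h=\dv_\Gamma\eta .
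\end{equation}
Put $Bf=\partial_\nu f-(C/S)\kappa f$ on $\partial\Sigma$. Green's formula gives
\[
Q(f,g)=\int_\Sigma fLg-\int_{\partial\Sigma}fBg .
\]
In particular $\int fLg=\int gLf$ whenever $Bf=Bg=0$. By \eqref{cap}, on $\Gamma$ we have
\begin{equation}\label{conormal}
\ip x\nu=\frac CS\,u,\qquad \nu_c=\frac CS(1+N_c),\qquad \nu_e=\frac CS\,N_e\quad(e\in E).
\end{equation}
Since $A\nu=\kappa\nu$, it follows that $Bu=B(1+N_c)=BN_e=0$. Define
\[
\varphi=1+N_c-Hu,\qquad\text{so that}\qquad L\varphi=\tau,\quad B\varphi=0 .
\]
The first lemma is due to Souam \cite{So} when there are no corners. The vector field in the proof is taken from \cite{MMY}.

\begin{lemma}\label{phi}
We have $\int_\Sigma\varphi=0$ and $Q(\varphi,\varphi)=\int_\Sigma\tau(1+N_c)$.
\end{lemma}

\begin{proof}
The field $X=(1+N_c)x^T-uc^T$ has $\dv X=n\varphi$, and $\ip X\nu=0$ by \eqref{conormal}. So $\int\varphi=0$. Therefore
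$\int\tau u=\int uL\varphi=\int\varphi Lu=nH\int\varphi=0$, and
$Q(\varphi,\varphi)=\int\tau\varphi=\int\tau(1+N_c)$.
\end{proof}

\begin{lemma}\label{edge}
For every $e\in E$,
\[
\int_\Sigma\tau N_e=0\qquad\text{and}\qquad\int_\Sigma\tau\,x_eN_e=0 .
\]
\end{lemma}

\begin{proof}
Let $\psi=\frac H2|x|^2-x_c$. Then $\nabla\varphi=-A\nabla\psi$ and $\Delta\psi=nH\varphi$. By \eqref{conormal}, $\partial_\nu\psi=-(C/S)\varphi$. The function $\Psi=x_e\varphi+\psi N_e$ therefore satisfies
\begin{align*}
L\Psi&=\bigl(\tau x_e-2\ip{A\nabla\psi}{e^T}-nHN_e\varphi\bigr)
+\bigl(2\ip{\nabla\psi}{Ae^T}+nH\varphi N_e\bigr)=\tau x_e,\\
B\Psi&=\varphi\,\nu_e+N_e\,\partial_\nu\psi=0 .
\end{align*}
Since $LN_e=0$ and $BN_e=0$, we get $\int N_eL\varphi=\int N_eL\Psi=0$.
\end{proof}

The case of Theorem~\ref{A} with corners needs only Souam's argument, so we treat it now.

\begin{proof}[Proof of Theorem~\ref{A} when $\Gamma_1\cap\Gamma_2\ne\emptyset$]
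At a corner point $\ip N{\bn_i}=-C_i$ for $i=1,2$. Thus $-c$ is the projection of a unit vector to $E^\perp$, and $|c|\le1$. Stability and Lemma~\ref{phi} give $\tau(1+N_c)\equiv0$. On the open set $\{\tau>0\}$ we then have $N=-c$, so $A=0$ there. Hence this set is empty and $\Sigma$ is totally umbilical.

Suppose $H=0$. Then $\int(1+N_c)=\int\varphi=0$, so $N\equiv-c$. For a unit vector $e\in E$ this gives $N_e=0$ and $|\nabla x_e|=1$. But $x_e$ is harmonic, and $\partial_\nu x_e=0$ by \eqref{conormal}, a contradiction. So $H\ne0$ and $x(\Sigma)$ lies in a sphere.
\end{proof}

From now on $\Sigma$ has no corners, so each $\Gamma_i$ is a closed manifold.

\section{Forces and torques}

The immersed hypersurface $\Gamma_i$ need not bound a domain in $P_i$. For a smooth function $f$ on $P_i$ we \emph{define}
\[
\int_{W_i}f:=\int_{\Gamma_i}\ip Y\eta,\qquad\text{where $Y$ is a vector field on $P_i$ with }\dv_{P_i}Y=f .
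\]
This does not depend on $Y$, by Stokes' theorem, because closed $(n-1)$-forms on $P_i\cong\R^n$ are exact. In particular $\int_{\Gamma_i}\eta=0$. Put $w_i=\int_{W_i}1$. For a smooth function $f$ on $\R^{n+1}$ put
\[
M(f)=\int_\Sigma fN+\sum_i\Bigl(\int_{W_i}f\Bigr)\bn_i .
\]

\begin{lemma}\label{M}
We have $M(1)=0$, and there is $V\in\R$ with $M(x_v)=Vv$ for all $v\in\R^{n+1}$.
\end{lemma}

\begin{proof}
For constant vectors $v,w$, the field $X=N_vw-N_wv$ is tangent to $\Sigma$ and divergence free. By \eqref{frame}, $\ip X\nu=\eta_v\ip w\bn-\eta_w\ip v\bn$. The divergence theorem for $fX$ gives
\[
\int_\Sigma(N_v\partial_wf-N_w\partial_vf)
=\sum_i\int_{W_i}\bigl(\ip w{\bn_i}\partial_vf-\ip v{\bn_i}\partial_wf\bigr).
\]
That is, $\ip{M(\partial_wf)}v=\ip{M(\partial_vf)}w$. Let $v,w$ be orthonormal. Taking $f=x_w$ gives $\ip{M(1)}v=0$. Taking $f=x_w^2/2$ gives $\ip{M(x_w)}v=0$. So every unit vector is an eigenvector of the linear map $w\mapsto M(x_w)$, and this map is a multiple of the identity.
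\end{proof}

Integrating $\Delta x=-nHN$ and using $M(1)=0$, we get $\sum S_i|\Gamma_i|\bn_i=nH\sum w_i\bn_i$. Since the normals are independent, this is the known balancing formula (cf.\ \cite{CK,So})
\begin{equation}\label{force}
S_i|\Gamma_i|=nHw_i\qquad(1\le i\le k).
\end{equation}
In particular $H\ne0$. Replacing $(N,\theta_i)$ by $(-N,\pi-\theta_i)$ preserves \eqref{cap} and $Q$, and dilations preserve stability. So \emph{we assume $H=1$ until the end of Section~\ref{secA}}.

Define
\[
m_i(f)=S_i\int_{\Gamma_i}f-n\int_{W_i}f,\qquad
\mu(v,w)=\sum_i\ip v{\bn_i}\,m_i(x_w).
\]
By \eqref{force}, $m_i$ vanishes on functions that are constant on $P_i$. The bilinear form $\mu$ records the torques on the walls.

\begin{lemma}\label{mu}
For all $v,w\in\R^{n+1}$,
\[
\mu(v,w)=V\ip vw-\int_\Sigma N_vN_w+\sum_iC_iw_i\ip v{\bn_i}\ip w{\bn_i}.
\]
In particular $\mu$ is symmetric.
\end{lemma}

\begin{proof}
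Integrate $\dv(x_wv^T)=\ip vw-N_vN_w-nx_wN_v$. By Lemma~\ref{M} and \eqref{frame},
\begin{align*}
\int_\Sigma x_wN_v&=V\ip vw-\sum_i\ip v{\bn_i}\int_{W_i}x_w,\\
\int_{\Gamma_i}x_w\nu_v&=C_iw_i\bigl(\ip vw-\ip v{\bn_i}\ip w{\bn_i}\bigr)
+S_i\ip v{\bn_i}\int_{\Gamma_i}x_w .
\end{align*}
This yields the stated formula with $|\Sigma|-nV-\sum C_iw_i$ in place of $V$. Lemma~\ref{M} also gives $\int N_c=-\sum C_iw_i$ and, on taking a trace, $\int u=(n+1)V$. So $\int\varphi=0$ says exactly that $|\Sigma|-nV-\sum C_iw_i=V$.
\end{proof}

For an affine function $\xi$ on $P_i$, with constant gradient $D\xi\in P_i$, define on $\Gamma_i$
\[
\xi_\eta=\ip{D\xi}\eta,\qquad \cD\xi=\kappa\xi-S_i\xi_\eta .
\]

\begin{lemma}\label{bdry}
For every Killing field $K$ of $P_i$,
\[
\int_{\Gamma_i}\ip K\eta\,\cD\xi=-m_i\bigl(\ip K{D\xi}\bigr).
\]
In particular $\int_{\Gamma_i}\xi_\eta\,\cD\xi=0$ and $\int_{\Gamma_i}\kappa\eta=0$.
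\end{lemma}

\begin{proof}
Since $\dv_PK=\dv_\Gamma K=0$ and $\Gamma$ is closed,
\begin{align*}
\int_\Gamma\xi\ip K\eta&=\int_W\ip K{D\xi},\\
\int_\Gamma h\,\xi\ip K\eta&=\int_\Gamma\dv_\Gamma(\xi K)
=\int_\Gamma\bigl(\ip K{D\xi}-\xi_\eta\ip K\eta\bigr).
\end{align*}
Now use $\kappa=n-Sh$. For constant $K$ the right side of the identity vanishes. Taking $K=D\xi$, or $\xi=1$ and $K$ an arbitrary constant, gives the last two statements.
\end{proof}

Finally, put
\[
z=x-c,\qquad y=z-N,\qquad d_i=\int_{\Gamma_i}(\kappa-1).
\]
On $\Gamma_i$ we have $\ip z{\bn_i}=-C_i=\ip N{\bn_i}$, so $\ip y{\bn_i}=0$. Moreover $\Delta y=\tau N$ and $\partial_\nu y=(1-\kappa)\nu$. Integrating, and using $\int_{\Gamma_i}(\kappa-1)\eta=0$, we obtain
\begin{equation}\label{tauN}
\int_\Sigma\tau N=-\sum_iS_id_i\,\bn_i .
\end{equation}

\section{The new test functions}

Put $t_i=C_i/(1+S_i)$. The only property of these numbers that we need is
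\begin{equation}\label{t}
C_i(1+t_i^2)=2t_i .
\end{equation}
Define $b\in E^\perp$ by $\ip b{\bn_i}=t_i$. For $a\in\R^{n+1}$ write $a_i=\ip a{\bn_i}$, and define $\hat a\in E^\perp$ by $\ip{\hat a}{\bn_i}=C_ia_i^2$.

\begin{proposition}\label{main}
Let $a\in\R^{n+1}$, and let $\Omega$ be a skew-symmetric linear map of $\R^{n+1}$ with
\begin{equation}\label{adm}
\Omega\bn_i=-t_i(a-a_i\bn_i)\qquad(1\le i\le k).
\end{equation}
For $\delta\in\R$ put $g=y_a+\delta$ and $F=g+\ip{\Omega z+\delta b}N$. Then
\[
Q(F,F)=\int_\Sigma|A|^2g^2-\int_\Sigma\tau\,(N_a^2+N_{\hat a})
-(n+1)\mu(a,a)+\sum_im_i\bigl(\ip x{\Omega^2\bn_i}\bigr).
\]
\end{proposition}

\begin{proof}
Let $Z=\Omega(x-c)+\delta b$, a Killing field, and let $R=\ip ZN$. Then $F=g+R$ and $LR=0$. On the wall $P=P_i$ put
\[
a'=a-a_i\bn,\qquad \xi=\ip{a'}{x-c}+\delta,\qquad T_i=\frac1S\int_\Gamma\xi\,\cD\xi .
\]
By \eqref{frame} and $\ip y\bn=0$, on $\Gamma$ we have
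\begin{equation}\label{traces}
g=\xi-S\xi_\eta,\qquad N_a=S\xi_\eta-Ca_i,\qquad \nu_a=C\xi_\eta+Sa_i .
\end{equation}

\emph{Step 1: the terms containing $R$.} By \eqref{adm}, $\ip Z\bn=t\xi$ on $P$. So $Z=K+t\xi\bn$ on $P$, where $K$ is a Killing field of $P$. By \eqref{frame}, $\ip{\Omega\nu}N=\ip{\Omega\bn}\eta=-t\xi_\eta$. Hence, on $\Gamma$,
\[
R=S\ip K\eta-Ct\xi,\qquad
BR=\ip{\Omega\nu}N+\frac\kappa S\ip Z\bn=\frac tS\,\cD\xi .
\]
Also $t\ip K{D\xi}=-\ip Z{\Omega\bn}=\ip x{\Omega^2\bn}+\text{const}$. Since $Q(f,R)=-\int_{\partial\Sigma}fBR$ for every $f$, Lemma~\ref{bdry} gives
\begin{equation}\label{QR}
Q(g,R)=-\sum_it_iT_i,\qquad
Q(R,R)=\sum_i\Bigl(C_it_i^2T_i+m_i\bigl(\ip x{\Omega^2\bn_i}\bigr)\Bigr).
\end{equation}

\emph{Step 2: the term $Q(g,g)$.} Write $|\nabla g|^2=\ip{\nabla g}{\nabla x_a}-\ip{\nabla g}{\nabla N_a}$. Integrate by parts, using $\Delta x_a=-nN_a$ in the first term and $\Delta g=\tau N_a$ in the second:
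\[
\int_\Sigma|\nabla g|^2=n\int_\Sigma gN_a+\int_\Sigma\tau N_a^2
+\int_{\partial\Sigma}\bigl(g\nu_a+(\kappa-1)\nu_aN_a\bigr).
\]
The functions $\xi_\eta$, $\kappa\xi_\eta$ and $\xi_\eta\cD\xi$ have integral zero over $\Gamma=\Gamma_i$. So \eqref{traces} gives
\begin{align*}
\int_\Gamma g\nu_a&=C\int_\Gamma(\xi\xi_\eta-S\xi_\eta^2)+Sa_i\int_\Gamma\xi,\\
\int_\Gamma(\kappa-1)\nu_aN_a&=CS\int_\Gamma(\kappa-1)\xi_\eta^2-CSa_i^2d_i,\\
\frac CS\int_\Gamma\kappa g^2&=CT_i+C\int_\Gamma\bigl(\xi\xi_\eta-2S\xi_\eta^2+S\kappa\xi_\eta^2\bigr).
\end{align*}
When the first two lines are subtracted from the third, all terms containing $\xi_\eta$ cancel. Thus
\begin{equation}\label{Qg0}
Q(g,g)=\int_\Sigma\bigl(|A|^2g^2-\tau N_a^2-ngN_a\bigr)
+\sum_i\Bigl(C_iT_i+C_iS_ia_i^2d_i-S_ia_i\int_{\Gamma_i}\xi\Bigr).
\end{equation}
By \eqref{tauN}, $\sum C_iS_ia_i^2d_i=-\int\tau N_{\hat a}$. On $P_i$ we have $z_a+\delta=\xi-C_ia_i$, so Lemmas~\ref{M} and~\ref{mu} give
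\[
\int_\Sigma gN_a=V|a|^2-\sum_ia_i\int_{W_i}(\xi-C_ia_i)-\int_\Sigma N_a^2
=\mu(a,a)-\sum_ia_i\int_{W_i}\xi .
\]
As $\xi-x_a$ is constant on $P_i$, it follows that
\[
n\int_\Sigma gN_a+\sum_iS_ia_i\int_{\Gamma_i}\xi
=n\mu(a,a)+\sum_ia_im_i(\xi)=(n+1)\mu(a,a).
\]
Hence \eqref{Qg0} becomes
\begin{equation}\label{Qg}
Q(g,g)=\int_\Sigma|A|^2g^2-\int_\Sigma\tau(N_a^2+N_{\hat a})-(n+1)\mu(a,a)+\sum_iC_iT_i .
\end{equation}

\emph{Step 3.} Insert \eqref{QR} and \eqref{Qg} into $Q(F,F)=Q(g,g)+2Q(g,R)+Q(R,R)$. The coefficient of $T_i$ is $C_i-2t_i+C_it_i^2$, which vanishes by \eqref{t}.
\end{proof}

\begin{lemma}\label{mean}
If $x$ is stable and $(a,\Omega)$ satisfies \eqref{adm}, then $\delta$ can be chosen so that $\int_\Sigma F=0$.
\end{lemma}

\begin{proof}
Proposition~\ref{main} with $a=0$, $\Omega=0$, $\delta=1$ gives $Q(1+N_b,1+N_b)=\int|A|^2>0$. Stability therefore forces $\int(1+N_b)\ne0$. In general $F=F|_{\delta=0}+\delta(1+N_b)$, and the claim follows.
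\end{proof}

\section{Proof of Theorem~\ref{A}}\label{secA}

Let $k=2$ and let $x$ be stable, without corners, and with $H=1$. Put
\[
\gamma=\ip{\bn_1}{\bn_2},\qquad \varepsilon=1-\gamma^2>0 .
\]

\subsection*{The first test function}
Take
\[
a=t_1\bn_1-t_2\bn_2,\qquad
\Omega v=t_1t_2\bigl(\ip v{\bn_1}\bn_2-\ip v{\bn_2}\bn_1\bigr).
\]
Then $a_1=t_1-\gamma t_2$ and $a_2=\gamma t_1-t_2$. Condition \eqref{adm} holds, because
\[
a-a_1\bn_1=-t_2(\bn_2-\gamma\bn_1),\qquad a-a_2\bn_2=t_1(\bn_1-\gamma\bn_2).
\]
The map $\Omega$ restricts to a skew-symmetric map of the plane $E^\perp$. So $\Omega^2\bn_i$ is a multiple of $\bn_i$, and $\ip x{\Omega^2\bn_i}=0$ on $P_i$. Let $F_1,g_1$ be the functions in Proposition~\ref{main}, with $\delta$ chosen by Lemma~\ref{mean}. Then $\int F_1=0$ and
\begin{equation}\label{F1}
Q(F_1,F_1)=\int_\Sigma|A|^2g_1^2-\int_\Sigma\tau(N_a^2+N_{\hat a})-(n+1)\mu(a,a).
\end{equation}
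For the rest of this section $a$ denotes this vector.

\subsection*{The second test function}
Since $n\ge2$, there is a unit vector $e\in E$. The pair formed by $e$ and $\Omega'v=\ip ve b-\ip vb e$ satisfies \eqref{adm}. Here $\hat e=0$, $\mu(e,e)=0$ and $(\Omega')^2\bn_i=-t_ib$. Let $F_2$ and $g_2=x_e+\delta_2-N_e$ be the corresponding functions, with $\int F_2=0$. Lemma~\ref{edge} gives $\int\tau(g_2^2-N_e^2)=\int\tau(x_e+\delta_2)^2$. Since $|A|^2=\tau+n$, Proposition~\ref{main} yields
\begin{equation}\label{F2}
Q(F_2,F_2)=\int_\Sigma\bigl(\tau(x_e+\delta_2)^2+ng_2^2\bigr)-\mu(b,b).
\end{equation}

\subsection*{The torques cancel}
Since $x_{\bn_i}=0$ on $P_i$, we have $\mu(\bn_1,\bn_2)=m_1(x_{\bn_2})$ and $\mu(\bn_2,\bn_1)=m_2(x_{\bn_1})$. By Lemma~\ref{mu} these are equal; call their common value $m$. Pairing with $\bn_1$ and $\bn_2$ shows that $\varepsilon b=a_1\bn_1-a_2\bn_2$. By the definition of $\mu$,
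\[
\mu(a,a)=(t_1a_2-t_2a_1)m,\qquad \varepsilon\mu(b,b)=(t_2a_1-t_1a_2)m .
\]
Therefore
\begin{equation}\label{torque}
\mu(a,a)+\varepsilon\mu(b,b)=0 .
\end{equation}

\subsection*{A sum of squares}
Put $\lambda=|a|^2+\varepsilon t_1^2t_2^2\ge0$. Define $b^*\in E^\perp$ by $\ip{b^*}{\bn_1}=t_2$ and $\ip{b^*}{\bn_2}=t_1$. Let $N^E$ be the orthogonal projection of $N$ to $E$. We claim that, pointwise,
\begin{equation}\label{sos}
\lambda(1+N_c)-N_a^2-N_{\hat a}=|a|^2|N^E|^2+\varepsilon\,(t_1t_2+N_{b^*})^2 .
\end{equation}
Indeed, $|a|^2=t_1^2+t_2^2-2\gamma t_1t_2$, so
\[
\lambda-a_1^2=\varepsilon t_2^2(1+t_1^2),\qquad \lambda-a_2^2=\varepsilon t_1^2(1+t_2^2).
\]
Since $\ip{\lambda c-\hat a}{\bn_i}=C_i(\lambda-a_i^2)$, equation \eqref{t} gives $\lambda c-\hat a=2\varepsilon t_1t_2\,b^*$. So the left side of \eqref{sos} equals
\[
|a|^2-N_a^2+\varepsilon t_1^2t_2^2+2\varepsilon t_1t_2N_{b^*}.
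\]
The vectors $a$ and $\sqrt\varepsilon\,b^*$ lie in the plane $E^\perp$, are orthogonal, and have the same length. Hence $|a|^2-N_a^2=|a|^2|N^E|^2+\varepsilon N_{b^*}^2$, which proves \eqref{sos}.

\subsection*{Conclusion}
Lemma~\ref{phi} and \eqref{F1}--\eqref{sos} combine to give
\begin{equation}\label{final}
\begin{split}
&\lambda Q(\varphi,\varphi)+Q(F_1,F_1)+(n+1)\varepsilon\,Q(F_2,F_2)\\
&\qquad=\int_\Sigma|A|^2g_1^2
+\int_\Sigma\tau\Bigl(|a|^2|N^E|^2+\varepsilon(t_1t_2+N_{b^*})^2\Bigr)\\
&\qquad\quad+(n+1)\varepsilon\int_\Sigma\bigl(\tau(x_e+\delta_2)^2+ng_2^2\bigr).
\end{split}
\end{equation}
The functions $\varphi,F_1,F_2$ have mean zero, so the left side is nonpositive by stability. Every term on the right is nonnegative. Hence $\tau(x_e+\delta_2)^2\equiv0$. The open set $\{\tau>0\}$ is therefore mapped into a hyperplane, and since $H=1$ it must be empty. So $\Sigma$ is totally umbilical with $H=1$, and $x(\Sigma)$ lies in a unit sphere. The case with corners was treated in Section~\ref{sec2}. \qed

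\section{Proof of Theorem~\ref{B}}

Let $\Sigma$ be as in Theorem~\ref{B}. It separates the interior of $\cW$ into two components, exactly one of which is bounded. Let $\cK$ be the closure of the bounded one, so that $\Sigma$ is the boundary of $\cK$ relative to $\cW$. We may assume that $N$ points out of $\cK$. Since $k\le n$, there is a unit vector $e\in E$. Translations along $e$ preserve $\cW$ and each wall. So does the reflection $\sigma$ in $e^\perp$.

\begin{lemma}\label{planes}
After a translation along $e$, we have $x_eN_e>0$ on a dense subset of $\Sigma$.
\end{lemma}

Theorem~\ref{B} follows at once. Lemma~\ref{edge}, applied to the translated hypersurface, gives $\int\tau x_eN_e=0$. Hence $\tau\equiv0$. Since $H\neq0$ by \eqref{force}, $\Sigma$ is part of a sphere.

Lemma~\ref{planes} is Alexandrov's reflection argument in the form used by Wente \cite{W1}; we include the proof. Besides the strong maximum principle and Hopf's boundary lemma, it uses the following case of Serrin's corner lemma (\cite[Lemma 2]{Se}; see also \cite[Lemma S]{GNN}).

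\begin{quote}
Use coordinates $(s,r,\zeta)\in\R\times\R\times\R^{n-2}$. Let $w\ge0$ be smooth on a closed quarter ball $\{s\le0,\ r\le0\}$ centered at $0$. Suppose that $w$ solves a uniformly elliptic equation $\alpha^{jl}w_{jl}+\beta^jw_j=0$ with smooth coefficients, and that $\alpha^{sj}=0$ on $\{s=0\}$ for $j\ne s$. If $w$, $Dw$ and $D^2w$ vanish at $0$, then $w\equiv0$.
\end{quote}

\begin{proof}[Proof of Lemma~\ref{planes}]
We regard $e$ as pointing upward.

\emph{Step 1: the critical plane.} Consider the compact set
\[
\mathcal Z=\{(p,q)\in\Sigma\times\Sigma:\ p-q\in[0,\infty)e,\ N_e(q)\le0\}.
\]
If a segment $[q,p]$ is a component of the intersection of $\cK$ with a vertical line, with lower end $q$, then $(p,q)\in\mathcal Z$. In particular $\mathcal Z\neq\emptyset$. Translate so that the maximum of $x_e(p)+x_e(q)$ over $\mathcal Z$ is $0$. Considering the pairs $(q,q)$, and then the top component of $\cK$ on each vertical line, we obtain
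\begin{equation}\label{incl}
N_e>0\ \text{ on }\Sigma^+:=\Sigma\cap\{x_e>0\},\qquad
\sigma(\cK)\cap\{x_e\le0\}\subset\cK .
\end{equation}

We use the following local graphs. At $q\in\Sigma$ put $v=N(q)$ if $q$ is an interior point, and $v=\eta(q)$ if $q\in\Gamma_i$. Near $q$, the set $\cK$ is the subgraph, in the direction $v$, of a smooth function $f$. This function is defined on a ball centered at $q$ in $q+v^\perp$, or, if $q\in\Gamma_i$, on the half ball where $r:=\ip x{\bn_i}\le0$.

Suppose that $\sigma(\Sigma)$ also passes through $q$, with the same normal. Then $\sigma(\cK)$ is likewise the subgraph of a function $\tilde f$. Both functions solve
\[
\mathcal A^{jl}(Df)f_{jl}=-nH,\qquad
\mathcal A^{jl}(\omega)=\frac{(1+|\omega|^2)\delta_{jl}-\omega_j\omega_l}{(1+|\omega|^2)^{3/2}} .
\]
So $w=f-\tilde f$ solves an equation $\alpha^{jl}w_{jl}+\beta^jw_j=0$ with smooth coefficients, where $\alpha=\frac12(\mathcal A(Df)+\mathcal A(D\tilde f))$. Moreover $w$ and $Dw$ vanish at $q$.

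\emph{Step 2: the set $\Sigma_0=\{p\in\Sigma^+:\sigma p\in\Sigma\}$ is open.} Let $p\in\Sigma_0$ and $q=\sigma p$. By \eqref{incl}, $\sigma(\cK)\subset\cK$ near $q$. If $q$ is an interior point, the two outward normals at $q$ therefore agree. If $q\in\Gamma_i$, the same inclusion inside $P_i$ shows that the two vectors $\eta$ agree, and then the normals agree by \eqref{frame}. In both cases $w\ge0$, and the strong maximum principle or Hopf's lemma gives $w\equiv0$.

Thus $\Sigma$ and $\sigma(\Sigma)$ coincide near $q$, and $N(\sigma p)=\sigma N(p)$. It follows that $\Sigma_0$ is open and closed in $\Sigma^+$, and that $\sigma(\Sigma_0)$ is open and closed in $\Sigma\cap\{x_e<0\}$.

\emph{Step 3: $\Sigma_0$ is nonempty.} Let $(p,q)\in\mathcal Z$ attain the maximum. If $p\ne q$, then $p\in\Sigma_0$. Suppose $p=q$, so that $x_e(q)=0$. If $N_e(q)<0$, then $\cK$ contains points directly above $q$, and hence so does $\Sigma$. This contradicts maximality. So $N_e(q)=0$, and $\Sigma$ and $\sigma(\Sigma)$ have the same normal at $q$.

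Now $s=x_e$ is one of the graph coordinates, and $\tilde f(s,\cdot)=f(-s,\cdot)$. So $w$ is odd in $s$, and $w\ge0$ for $s\le0$ by \eqref{incl}. If $q$ is an interior point, Hopf's lemma gives $w\equiv0$.

If $q\in\Gamma_i$, use orthonormal coordinates $(s,r,\zeta)$ centered at $q$. At $0$ we have $f_s=0$ and $D_\zeta f=0$. By oddness, the only second derivatives of $w$ that can be nonzero at $0$ are $w_{s\zeta_j}$ and $w_{sr}$. The function $w_s(0,0,\zeta)$ is nonpositive and vanishes at $\zeta=0$, so $w_{s\zeta_j}(0)=0$. The angle condition reads $f_r=C_i\sqrt{1+|Df|^2}$ on $\{r=0\}$. Differentiating it in $s$ at $0$ gives $f_{rs}=C_i^2f_{rs}$, so $w_{sr}(0)=2f_{rs}(0)=0$. Finally, the formula for $\alpha$ shows that $\alpha^{sj}=0$ on $\{s=0\}$ for $j\neq s$. Serrin's lemma gives $w\equiv0$.

In both cases $\Sigma$ is symmetric near $q$, so $\Sigma_0\ne\emptyset$.

\emph{Step 4: conclusion.} Let $\Sigma_1$ be the closure of $\Sigma_0\cup\sigma(\Sigma_0)$. By Step 2, it is a neighborhood in $\Sigma$ of each of its points with $x_e\ne0$. Let $q\in\Sigma_1$ with $x_e(q)=0$. Then $q=\lim p_j=\lim\sigma p_j$ for some $p_j\in\Sigma_0$, and $N(\sigma p_j)=\sigma N(p_j)$ gives $N_e(q)=0$. So $e$ is tangent to $\Sigma$ at $q$, and also to $\partial\Sigma$ if $q\in\partial\Sigma$.

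Hence $\{x_e=0\}$ cuts a small neighborhood of $q$ in $\Sigma$ into two connected halves. By Step 2, the upper half lies in $\Sigma_0$ and the lower half in $\sigma(\Sigma_0)$. Thus $\Sigma_1$ is open, closed and nonempty, and so $\Sigma_1=\Sigma$. On $\Sigma_0\cup\sigma(\Sigma_0)$ we have $x_eN_e>0$, by \eqref{incl} and Step 2.
\end{proof}

\end{document}
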